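# A chaining-free proof of the Nickl–van de Geer–Wang theorem on penalised least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nickl, van de Geer and Wang proved existence, concentration and risk bounds for Tikhonov-regularised least squares estimators in non-linear inverse problems with Gaussian white noise. We give a short proof of their general theorem, at full strength and with explicit constants. We compare the non-linear problem with a diagonal linear one, which is solved by completing a square. The resulting inequality gives every part of the theorem, including existence. No entropy estimates, chaining or concentration of measure are used.

## 1. Introduction

### 1.1 The theorem

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain. Let $\kappa,\gamma\ge0$, and let $\alpha\ge 0$ be an integer. Put $\mathcal H=H^\alpha(\mathcal O)$ if $\kappa<1/2$. If $\kappa\ge1/2$, put $\mathcal H=H^\alpha_c(\mathcal O)$, the closure of $C_c^\infty(\mathcal O)$ in $H^\alpha(\mathcal O)$. Write $\|\cdot\|_\alpha$ for the norm of $H^\alpha(\mathcal O)$, or any equivalent norm, and
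$$\|F\|_{-\kappa}=\sup\Big\{\int_{\mathcal O}F\varphi:\ \|\varphi\|_{H^\kappa(\mathcal O)}\le1\Big\}.$$

Let $\mathbb H$ be a separable Hilbert space with norm $\|\cdot\|$, and let $\tilde{\mathcal V}\subset L^2(\mathcal O)$. A map $G:\tilde{\mathcal V}\to\mathbb H$ is *$(\kappa,\gamma,\alpha)$-regular* if, for some $C>0$ and all $F,F'\in\tilde{\mathcal V}\cap\mathcal H$,
$$\|G(F)-G(F')\|\le L\big(\|F\|_\alpha\vee\|F'\|_\alpha\big)\,\|F-F'\|_{-\kappa},\qquad L(r):=C(1+r^\gamma).\tag{1}$$
Set $s=(\alpha+\kappa)/d$. The hypothesis $\alpha>(d/2-\kappa)\vee(\gamma d/2-\kappa)$ of [NGW] reads
$$s>1/2,\qquad \gamma<2s.\tag{2}$$

We observe $Y=G(F_0)+\varepsilon W$, where $F_0\in\tilde{\mathcal V}$, $\varepsilon>0$, and $W$ is Gaussian white noise on $\mathbb H$. For $\lambda>0$ and $F\in\tilde{\mathcal V}\cap\mathcal H$, define
$$J(F)=2\langle Y,G(F)\rangle-\|G(F)\|^2-\lambda^2\|F\|_\alpha^2,$$
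$$\tau^2(F)=\|G(F)-G(F_0)\|^2+\lambda^2\|F\|_\alpha^2 .$$

**Theorem.** *Assume (1) and (2), and let $\mathcal V\subset\tilde{\mathcal V}\cap\mathcal H$ be non-empty.*

1. *If $\mathcal V$ is weakly closed in $\mathcal H$, then for all $\lambda,\varepsilon>0$ the functional $J$ almost surely has a maximiser over $\mathcal V$.*

2. *There is a constant $c_1$, depending only on $C$, $s$ and the two norms $\|\cdot\|_\alpha$, $\|\cdot\|_{-\kappa}$, with the following property. Suppose that $\varepsilon,\lambda,\delta>0$ satisfy*
$$\delta/\varepsilon\ \ge\ c_1\Big(1+\lambda^{-1/(2s)}\big(1+(\delta/\lambda)^{\gamma/(2s)}\big)\Big).\tag{3}$$
*Then for every maximiser $\hat F$ of $J$ over $\mathcal V$, every $F_*\in\mathcal V$ and every $R\ge\delta$,*
$$\mathbb P\Big(\tau^2(\hat F)\ge2\big(\tau^2(F_*)+R^2\big)\Big)\le2\exp\Big(-\frac{R^2}{10\varepsilon^2}\Big),\tag{4}$$
$$\mathbb E\,\tau^2(\hat F)\le2\tau^2(F_*)+\delta^2/4.\tag{5}$$

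This is the main theorem of [NGW] (Theorem 2 in the arXiv version), and it shows that the unspecified constants there can be taken to be $c_2=4$ and $c_3=2$. As in [NGW], $\mathcal V$ need not be convex or bounded, and it need not contain $F_0$.

**The version of the noise.** Maximising over uncountably many $F$ requires a choice of version of $W$. Fix an orthonormal basis $(e_j)$ of $\mathbb H$. We take
$$W(h)=\sum_j W(e_j)\langle h,e_j\rangle$$
when the series converges, and $W(h)=0$ otherwise. For each $h$, this changes $W(h)$ only on a null set. Lemma 4 shows that $F\mapsto W(G(F))$ is then almost surely continuous on $\mathcal V$.

A continuous version is also used in [NGW, §7]. Any two continuous versions almost surely coincide on $\mathcal V$, because $\mathcal V$ is separable. We bound $\tau^2(\hat F)$ pathwise by a measurable random variable, so (4) and (5) hold for outer probability and outer expectation if $\hat F$ is not measurable.

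### 1.2 Previous work

The only proof I know at this generality is the original one [NGW, §§4.1, 4.2, 7], which adapts van de Geer's method [vdG]. It has four stages:

- Quote the entropy numbers of Sobolev balls in negative-order norms from [Tr], and transfer them through $G$.
- Bound localised Gaussian suprema by Dudley's entropy integral.
- Apply the Borell–Sudakov–Tsirelson inequality on dyadic slices, and sum.
- For existence, use Dudley's theorem again to control a modulus of continuity in a metrised weak topology.

Later work carries this M-estimation approach to other sampling schemes and estimators [Si, SS, Wa]. A different approach treats white noise through its negative Besov norms [WSH]. It needs $G$ to take values in suitable function spaces, which (1) does not provide.

### 1.3 What is new

The contribution is the proof. All the entropy and Gaussian-process theorems listed above are replaced by one inequality, Proposition 3, which we prove directly. It bounds an exponential moment of the penalised supremum, so no localisation in the prediction error is needed. The growth of $L(r)$ costs one geometric series, which is all that remains of slicing. Beyond elementary analysis and probability, we use only Gaussian integration by parts, Doob's maximal inequality and Sobolev extension operators.

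Several ideas come from elsewhere.

- Without the penalty, the quantity in Proposition 3 is the Wills functional, also known as the Shtarkov integral; see [V1, Mo]. Penalised Shtarkov integrals are used for risk bounds in [GM].
- Lemma 1 is known. With all $p_i=0$ it is Mourtada's comparison theorem [Mo, Theorem 4.1]. In general it expresses the ordering of Hüsler–Reiss distributions [CS]. We prove it by the interpolation method of Slepian and Kahane, using a smooth maximum as in [Ch].
- The link between the growth of the Wills functional and sample continuity, which underlies Lemma 4, appears in [V2, DGZ].

None of these works is used as a black box.

## 2. One Gaussian inequality

**Lemma 1 (comparison).** *Let $X,X'$ be centred Gaussian vectors in $\mathbb R^n$ such that $\mathbb E(X_i-X_j)^2\le\mathbb E(X'_i-X'_j)^2$ for all $i,j$. Then for all $p_1,\dots,p_n\in\mathbb R$,*
$$\mathbb E\max_i e^{X_i-\frac12\operatorname{Var}X_i-p_i}\le\mathbb E\max_i e^{X'_i-\frac12\operatorname{Var}X'_i-p_i}.$$

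*Proof.* Take $X$ and $X'$ independent, and let $D=\operatorname{Cov}X'-\operatorname{Cov}X$. The hypothesis says that $D_{ii}+D_{jj}-2D_{ij}\ge0$. For $0\le t\le1$ and $q>1$, put
$$Z_i(t)=\sqrt{1-t}\,X_i+\sqrt t\,X_i'-\tfrac12(\operatorname{Var}X_i+tD_{ii})-p_i,\qquad \phi(z)=\Big(\sum_ie^{qz_i}\Big)^{1/q}.$$
The weights $w_i=e^{qz_i}/\sum_je^{qz_j}$ sum to one, and
$$\partial_i\phi=\phi\, w_i,\qquad\partial_{ij}\phi=\phi\,\big(qw_i\mathbf 1_{i=j}-(q-1)w_iw_j\big).$$
These functions grow at most exponentially, so we may differentiate under the expectation and use Gaussian integration by parts. For $0<t<1$, with all functions evaluated at $Z(t)$,
$$\begin{aligned}
\frac{d}{dt}\mathbb E\,\phi
&=\frac12\,\mathbb E\Big[\sum_{i,j}D_{ij}\,\partial_{ij}\phi-\sum_iD_{ii}\,\partial_i\phi\Big]\\
&=\frac{q-1}4\,\mathbb E\Big[\phi\sum_{i,j}w_iw_j\,(D_{ii}+D_{jj}-2D_{ij})\Big]\ \ge\ 0.
\end{aligned}$$
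Hence $\mathbb E\phi(Z(0))\le\mathbb E\phi(Z(1))$. Since $\max_ie^{z_i}\le\phi(z)\le n^{1/q}\max_ie^{z_i}$, letting $q\to\infty$ finishes the proof. ∎

The next lemma writes the two Sobolev norms in Fourier coordinates. It uses two standard facts; see [Tr, §4.2.2] and [LM, Chapter 1, Theorem 11.4].

- For each $t\ge0$ there is a bounded linear extension operator $H^t(\mathcal O)\to H^t(\mathbb R^d)$.
- Extension by zero is bounded on $H^t(\mathcal O)$ for $0\le t<1/2$, and on $H^t_c(\mathcal O)$ for integers $t\ge0$.

**Lemma 2 (coordinates).** *There are a linear map $x:\mathcal H\to\ell^2$ and a constant $K$ such that*
$$\sum_{j\ge1}x_j(F)^2\le\|F\|_\alpha^2,\qquad\|F\|_{-\kappa}^2\le K^2\sum_{j\ge1}j^{-2s}x_j(F)^2.$$

*Proof.* Place $\overline{\mathcal O}$ in the interior of a cube, viewed as a torus $\mathbb T$. After multiplication by a cut-off function, the facts above give bounded linear extension operators
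$$E:\mathcal H\to H^\alpha(\mathbb T),\qquad E':H^\kappa(\mathcal O)\to H^\kappa(\mathbb T).$$
We can take one of them to be extension by zero: $E$ if $\kappa\ge1/2$, and $E'$ otherwise. Thus $\int_{\mathcal O}F\varphi=\int_{\mathbb T}EF\cdot E'\varphi$.

Let $(\psi_j)$ be the real trigonometric orthonormal basis of $L^2(\mathbb T)$, ordered by increasing frequency. Then $\|v\|^2_{H^t(\mathbb T)}\asymp\sum_jj^{2t/d}\langle v,\psi_j\rangle^2$. By Cauchy–Schwarz,
$$\|F\|^2_{-\kappa}\lesssim\sum_jj^{-2\kappa/d}\langle EF,\psi_j\rangle^2.$$
Take $x_j(F)=c\,j^{\alpha/d}\langle EF,\psi_j\rangle$ with $c>0$ small enough. ∎

Define
$$b=\tfrac12K^{1/s}\int_0^\infty\log(1+t^{-2s})\,dt,$$
which is finite because $s>1/2$.

**Proposition 3.** *Let $T\subset\mathcal H$ be non-empty, and let $h:T\to\mathbb H$ satisfy $\|h(F)-h(F')\|\le\Lambda\|F-F'\|_{-\kappa}$. Suppose that $F\mapsto W(h(F))$ is almost surely continuous on $(T,\|\cdot\|_\alpha)$. Then for every $\mu>0$,*
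$$\mathbb E\sup_{F\in T}\exp\Big(W(h(F))-\tfrac12\|h(F)\|^2-\tfrac12\mu^2\|F\|_\alpha^2\Big)\le\exp\big(b\,(\Lambda/\mu)^{1/s}\big).\tag{6}$$

*Proof.* By continuity, separability and monotone convergence, we may assume that $T$ is finite. Let $(\xi_j)$ be independent standard Gaussian variables, and put
$$a_j=K\Lambda j^{-s},\qquad X_F=W(h(F)),\qquad X'_F=\sum_ja_jx_j(F)\,\xi_j .$$
By Lemma 2, $\mathbb E(X_F-X_{F'})^2\le\mathbb E(X'_F-X'_{F'})^2$. So Lemma 1, with $p_F=\frac12\mu^2\|F\|^2_\alpha$, lets us replace $X$ by $X'$. Completing the square in each coordinate gives
$$\begin{aligned}
X'_F-\tfrac12\operatorname{Var}X'_F-p_F
&\le\sum_j\Big(a_j\xi_j\,x_j(F)-\tfrac12(a_j^2+\mu^2)\,x_j(F)^2\Big)\\
&\le\sum_j\frac{a_j^2\,\xi_j^2}{2(a_j^2+\mu^2)}.
\end{aligned}$$
The last sum does not depend on $F$. Since $\mathbb E e^{v\xi_j^2/2}=(1-v)^{-1/2}$ for $v<1$, the logarithm of the left side of (6) is at most
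$$\frac12\sum_{j\ge1}\log\Big(1+\frac{a_j^2}{\mu^2}\Big)\le\frac12\int_0^\infty\log\Big(1+\Big(\frac{K\Lambda}{\mu}\Big)^2t^{-2s}\Big)dt=b\,(\Lambda/\mu)^{1/s}.\qquad∎$$

## 3. Continuity of the noise term

Write $\mathcal V_r=\{F\in\mathcal V:\|F\|_\alpha\le r\}$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, with $P_n=I$ if $n\ge\dim\mathbb H$.

**Lemma 4.** *The map $G$ is weakly sequentially continuous on $\mathcal V$. Almost surely, the series defining $W(G(F))$ converges uniformly on every $\mathcal V_r$, and $F\mapsto W(G(F))$ is weakly sequentially continuous on $\mathcal V$.*

*Proof.* Weakly convergent sequences are bounded, so it suffices to work on one non-empty $\mathcal V_r$ with $r\in\mathbb N$. The operator $F\mapsto(j^{-s}x_j(F))_j$ from $\mathcal H$ to $\ell^2$ is compact. By Lemma 2 and (1), $G$ is therefore weakly sequentially continuous on $\mathcal V_r$, and $G(\mathcal V_r)$ is totally bounded. In particular,
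$$\rho_n:=\sup_{F\in\mathcal V_r}\|(I-P_n)G(F)\|\longrightarrow0.$$

For $m\ge n$, let $M_{n,m}=\sup_{F\in\mathcal V_r}|W((P_m-P_n)G(F))|$. Put $\theta=2/(2s+1)<1$. For $t>0$, apply Proposition 3 on $\mathcal V_r$ with
$$h=\pm t(P_m-P_n)G,\qquad\Lambda=tL(r),\qquad\mu=t^{\theta/2}.$$
Its continuity hypothesis holds because $W(h(F))$ is a finite sum. We obtain
$$\mathbb E\,e^{tM_{n,m}}\le2\exp\big(\tfrac12t^2\rho_n^2+Bt^\theta\big),\qquad B=\tfrac12r^2+bL(r)^{1/s}.$$

As a function of $m$, $M_{n,m}$ is the supremum norm of the partial sums of independent centred terms. By Jensen's inequality, $(e^{tM_{n,m}})_{m\ge n}$ is a submartingale. For $\eta>0$, Doob's maximal inequality gives
$$\mathbb P\Big(\sup_{m\ge n}M_{n,m}>\eta\Big)\le2\exp\big(-t\eta+\tfrac12t^2\rho_n^2+Bt^\theta\big).$$
Letting $n\to\infty$ and then $t\to\infty$ shows that $\sup_{m\ge n}M_{n,m}\to0$ in probability, hence almost surely along a subsequence. So the functions $F\mapsto W(P_nG(F))$ are almost surely uniformly Cauchy on $\mathcal V_r$. Each is weakly sequentially continuous, and hence so is their limit. ∎

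## 4. Proof of the theorem

We work on the almost sure event of Lemma 4. Take
$$c_1=12\max\{1,\ b^{1/2}C^{1/(2s)}\},$$
and let $\varepsilon,\lambda,\delta$ satisfy (3). Since $(1+y)^{1/(2s)}\le1+y^{1/(2s)}$ for $y\ge0$, condition (3) implies
$$u:=\frac{\delta^2}{144\,\varepsilon^2}\ \ge\ \max\Big\{1,\ b\Big(\frac{L(\delta/\lambda)}{\lambda}\Big)^{1/s}\Big\}.\tag{7}$$
Fix $F_*\in\mathcal V$, and define
$$h(F)=\frac{G(F)-G(F_*)}{6\varepsilon},\qquad\mu=\frac{\lambda}{6\varepsilon},$$
$$S=\sup_{F\in\mathcal V}\Big(W(h(F))-\tfrac12\|h(F)\|^2-\mu^2\|F\|_\alpha^2\Big).$$
The variable $S$ is measurable, by continuity and separability. Its penalty is twice the one in (6). The spare half will absorb the growth of $L$.

**Step 1: a pathwise bound.** Expanding the square gives
$$J(F)=\|G(F_0)\|^2+2\varepsilon W(G(F))-\tau^2(F).$$
So if $F\in\mathcal V$ and $J(F)\ge J(F_*)$, then
$$36\varepsilon^2\,W(h(F))\ge3\big(\tau^2(F)-\tau^2(F_*)\big).$$
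The triangle inequality through $G(F_0)$ also gives
$$36\varepsilon^2\Big(\tfrac12\|h(F)\|^2+\mu^2\|F\|_\alpha^2\Big)=\tfrac12\|G(F)-G(F_*)\|^2+\lambda^2\|F\|_\alpha^2\le\tau^2(F)+\tau^2(F_*).$$
Subtracting, we find
$$\tau^2(F)\le2\tau^2(F_*)+18\varepsilon^2S\qquad\text{for all }F\in\mathcal V\text{ with }J(F)\ge J(F_*).\tag{8}$$

**Step 2: an exponential moment.** Split $\mathcal V$ into the sets
$$T_k=\{F\in\mathcal V:(k-1)\delta^2\le\lambda^2\|F\|_\alpha^2<k\delta^2\},\qquad k\ge1.$$
On $T_k$ we have $\frac12\mu^2\|F\|^2_\alpha\ge2(k-1)u$. By (1), $h$ is Lipschitz on $T_k$ for $\|\cdot\|_{-\kappa}$, with constant $\Lambda_k=L(\sqrt k\,\delta/\lambda)/(6\varepsilon)$.

Since $\gamma\le2s$, we have $L(\sqrt k\,\delta/\lambda)\le k^sL(\delta/\lambda)$. Hence $b(\Lambda_k/\mu)^{1/s}\le ku$ by (7). Applying Proposition 3 to each non-empty $T_k$ and summing gives
$$\mathbb E\,e^S\le\sum_{k\ge1}e^{-2(k-1)u}\,e^{ku}=\frac{e^u}{1-e^{-u}}\le2e^u.\tag{9}$$

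**Step 3: Part 2.** Every maximiser $\hat F$ satisfies (8). So the event in (4) implies $S\ge R^2/(9\varepsilon^2)$. By (9) and Markov's inequality, for $R\ge\delta$ its probability is at most
$$2\exp\Big(\frac{\delta^2}{144\varepsilon^2}-\frac{R^2}{9\varepsilon^2}\Big)\le2\exp\Big(-\frac{R^2}{10\varepsilon^2}\Big).$$
This is (4). By (9) and Jensen's inequality, $\mathbb ES\le u+\log2\le2u$. Taking expectations in (8) gives (5), since $36\varepsilon^2u=\delta^2/4$.

**Step 4: Part 1.** Let $\lambda,\varepsilon>0$ be arbitrary. Because $\gamma<2s$, condition (3) holds for some large $\delta$. Then $S<\infty$ almost surely by (9). By (8), the set $\{F\in\mathcal V:J(F)\ge J(F_*)\}$ is almost surely bounded in $\mathcal H$.

Choose a maximising sequence $(F_n)$ in this set. After passing to a subsequence, it converges weakly to some $\hat F$, which lies in $\mathcal V$ because $\mathcal V$ is weakly closed. By Lemma 4 and the weak lower semicontinuity of the norm,
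$$J(\hat F)\ge\limsup_nJ(F_n)=\sup_{\mathcal V}J.$$
So $\hat F$ is a maximiser. ∎

## 5. Remarks

**The convergence rate.** Let $\varepsilon\le1$, $\lambda=\varepsilon^{2s/(2s+1)}$ and $\delta=M\lambda$. Then $\delta/\varepsilon=M\lambda^{-1/(2s)}$, so (3) holds once $M\ge c_1(2+M^{\gamma/(2s)})$. Such an $M$ exists by (2). If $F_0\in\mathcal V$, then (5) with $F_*=F_0$ gives
$$\mathbb E\|G(\hat F)-G(F_0)\|^2\le\big(2\|F_0\|_\alpha^2+M^2/4\big)\,\varepsilon^{\frac{4(\alpha+\kappa)}{2(\alpha+\kappa)+d}}.$$
This recovers Corollary 3 of [NGW]. Their upper bounds for the Radon transform, the divergence form equation and the Schrödinger equation combine the theorem with deterministic estimates for those forward maps. Those deductions are unchanged, and we do not repeat them.

**Two extensions.** Part 2 used only $\gamma\le2s$, so it also holds at the endpoint $\gamma=2s$ whenever (3) is satisfied. It also used only $J(\hat F)\ge J(F_*)$, so it applies to any $\mathcal V$-valued estimator whose criterion value is at least that of $F_*$.
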